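\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\LL}{\mathbb L}
\newcommand{\G}{\mathbf G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hs}{\mathrm{ht}_{GK,stab}}
\newcommand{\one}{\mathbf 1}

\title[Griffiths heights and bad reduction]{Griffiths heights and bad reduction\\ of variations of Hodge structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

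\begin{document}

\begin{abstract}
We show that the stable Griffiths height of a polarized integral variation of Hodge structures on a complex curve bounds linearly the number of its points of infinite local monodromy, in two situations: for variations of Calabi--Yau type $(1,1,1,1)$, and for variations of any rank and weight whose monodromy group has simple factors of $\Q$-rank at most one. All variations of rank at most four are covered. The constants depend neither on the curve nor on any family from which the variation might be pulled back. Such a bound is required by the function field counterpart of the Northcott property conjectured by Kato and Koshikawa.

Over Shimura varieties, bounds of this kind come from cusp forms. We replace these by potentials built from a sharp superharmonicity property of the Hodge norms of flat sections.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

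\subsection{The stable Griffiths height and the locus of bad reduction}

Kato has attached a height to motives over number fields. He conjectures that semistable motives of given Hodge type and bounded height are finite in number (\cite{Kato14}; see also \cite{Kato18,Koshikawa}). No set of bad primes is fixed in this conjecture, so it asserts in particular that the height controls the bad reduction.

Over the function field of a complex curve, the role of Kato's height is played by the Griffiths height of a variation of Hodge structures. Mordant \cite{Mor24,MorI,MorII} computed it for pencils of hypersurfaces, in order to test the Northcott property beyond weight one. The present paper asks whether this height controls bad reduction among \emph{all} variations of a given type. Here is the answer in small rank.

\begin{theorem}\label{rank4}
For all integers $n\geq 0$ and $D\geq1$ there is a constant $c(n,D)$ with the following property. Let $C$ be a connected smooth projective complex curve, and $\Delta\subset C$ a finite set. Let $\V$ be a polarized integral variation of Hodge structures on $C\setminus\Delta$, of rank at most $4$ and weight $n$, whose polarization has discriminant $\pm D$. Then the set $\Delta_\infty$ of points where the local monodromy has infinite order satisfies:
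$$|\Delta_\infty|\leq c(n,D)\,\hs(\V).$$
\end{theorem}

When $\V$ is semistable, $\Delta_\infty$ is the whole locus of bad reduction. The model for this statement is the bound $|\Delta_\infty|\leq 12\,\hs(\V)$ for elliptic surfaces, given by the modular discriminant.

\subsection{Main Theorem}

\subsubsection{Notation} Put $U:=C\setminus\Delta$. We denote by $\V$ a polarized integral variation of Hodge structures on $U$, of rank $r$ and weight $n$, with lattice $V_\Z$ and polarization $Q$. Its Hodge types $(p,q)$ are assumed to satisfy $p,q\geq0$.

When the local monodromies are unipotent, $\hs(\V)$ is the degree of the Griffiths bundle $\bigotimes_{p\geq1}\det F^p$, formed with the Deligne extension. In general one computes this degree on a covering where they become unipotent, and divides by the degree of the covering.

We denote by $\G$ the identity component of the Zariski closure of the monodromy group. It is a semisimple $\Q$-group \cite[4.2.9]{Del71}.

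\subsubsection{} Theorem \ref{rank4} is a consequence of our main result.

\begin{theorem}\label{main}
\begin{enumerate}[(a)]
\item There is an absolute constant $c$ such that, whenever $\V$ has weight $3$, Hodge numbers $(1,1,1,1)$ and a unimodular polarization, we have:
\begin{equation}\label{ineq}
|\Delta_\infty|\leq c\,\hs(\V).
\end{equation}
\item Assume that every $\Q$-simple factor of $\G$ has $\Q$-rank at most one. Then \eqref{ineq} holds with a constant $c$ depending only on $r$ and $n$.
\end{enumerate}
\end{theorem}

Part (a) applies to every family of Calabi--Yau threefolds with $h^{2,1}=1$ over a curve. It bounds the total number of conifold points, K-points and points of maximal unipotent monodromy (see \cite{vS} for the many known examples). Part (b) puts no restriction on the Hodge numbers or on the polarization.

\subsubsection{} Both parts rest on the following inequality.

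\begin{theorem}\label{super}
Consider a polarized variation of Hodge structures of weight $k\geq1$ on a Riemann surface, with Hodge types $(j,k-j)$, $0\leq j\leq k$. Let $w$ be a non-zero flat section, with Hodge components $w_0,\dots,w_k$. Then the function
$$\Big(\sum_{j=0}^k\binom kj^{-1}\|w_j\|^2\Big)^{-1/k}$$
is superharmonic.
\end{theorem}

The exponent is optimal. For the $k$-th symmetric power of the weight one variation on the upper half-plane, and $w$ invariant under translations, this function is a multiple of $\operatorname{Im}z$. It is this linear growth that produces a point mass at a degenerate fiber; no smaller exponent would detect anything.

\subsubsection{} Section \ref{deriv} deduces Theorem \ref{rank4} from Theorem \ref{main}, and Section \ref{recall} collects known facts. Theorem \ref{super} is proved in Section \ref{potential}, and Theorem \ref{main} (b) in Section \ref{rankone}. Part (a) occupies Sections \ref{geometry} and \ref{count}, except for one estimate (Proposition \ref{ambient}) which is postponed to Section \ref{last}.

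\subsection{Discussion}

\subsubsection{} Earlier results concern pull-backs of one fixed family. Park \cite{Park} answered the questions of \cite{MorI} by bounding the Griffiths height of hypersurfaces of given dimension and degree, above and below, by multiples of their GIT height. Lower bounds of this kind reflect the ampleness of the Griffiths bundle on a given period image \cite{BBT,BFMT}, and their constants depend on that image. Shimura varieties are universal period images, which explains the case of weight one. In the situations of Theorem \ref{main} there is in general no such universal algebraic base, and to our knowledge no uniform bound was known.

Arakelov inequalities \cite{Pet00} go the other way: they bound the height in terms of $|\Delta|$ and the genus. They hold for complex variations, whereas \eqref{ineq} needs the lattice. Indeed, let $\Delta\subset\mathbb P^1$ have at least four points, and choose a map $\mathcal O(1)\to\mathcal O(-1)\otimes\Omega^1(\log\Delta)$ that does not vanish on $\Delta$. By \cite{Sim}, it defines a real variation of weight one and height $1$, with $\Delta_\infty=\Delta$. Base change shows that a linear bound is the best possible.

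\subsubsection{} We do not prove \eqref{ineq} for arbitrary $\V$; that question remains open. Nor do we prove the full boundedness statement corresponding to Kato's conjecture. For a given pair $(C,\Delta)$, the possible monodromy representations are finite in number by Deligne's theorem \cite{Del87}. Making this uniform as $\Delta$ moves is a separate problem, studied in \cite{ET}. Theorem \ref{main} supplies the other ingredient, namely the bound on $|\Delta|$.

\subsubsection{} Several ideas used below have precedents. The subharmonicity of Hodge norms of flat sections is classical (see \cite{Sch,SS}), and small negative powers of a trace of Hodge norms are used in \cite{LS}. Counting cusps through Lelong numbers goes back, for locally symmetric spaces, to \cite{HT,BT}. Combining powers of covolumes of sublattices is in the spirit of \cite{EMM}, and the sum over vanishing cycles in Section \ref{count} imitates the Green functions of \cite{Kud}.

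\section{Proof of Theorem \ref{rank4} from Theorem \ref{main}}\label{deriv}

\subsection{Coverings}\label{cover} Pulling back by a covering of degree $e$ multiplies $\hs(\V)$ by $e$, and does not decrease $|\Delta_\infty|$. In all our statements we may therefore pass to a covering of bounded degree. On the covering that trivializes $V_\Z/3V_\Z$, the local monodromies are unipotent. Moreover $\V$ extends across the points where they are trivial. \emph{From now on we assume that all local monodromies are unipotent and non-trivial}, so that $\Delta=\Delta_\infty$.

\subsection{The case of rank at most four} For $r\leq4$, the simple factors over $\C$ of a semisimple subgroup of $\mathrm{SO}(V)$ or $\mathrm{Sp}(V)$ are of type $A_1$, unless this subgroup is $\mathrm{Sp}_4$. So Theorem \ref{main} (b) applies unless $\G=\mathrm{Sp}_4$.

In that case the monodromy is irreducible over $\C$. The Hodge types are then consecutive, since a gap would make some $F^p$ flat. After a Tate twist, $\V$ has type $(2,2)$ or $(1,1,1,1)$. Some lattice between $V_\Z$ and its dual is unimodular, and it is preserved by the monodromy on a covering whose degree is bounded in terms of $D$. Type $(1,1,1,1)$ now follows from Theorem \ref{main} (a).

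In type $(2,2)$, we pull back Igusa's cusp form of weight $10$, which vanishes only on products of elliptic curves \cite{Igu}. As $\G=\mathrm{Sp}_4$, this gives a non-zero section of $(\det F^1)^{\otimes10}$. It vanishes on $\Delta$, whence $|\Delta|\leq10\,\hs(\V)$. \qed

\section{Some results from Hodge theory and potential theory}\label{recall}

We write $c$ and $\epsilon$ for positive constants, respectively large and small, which may change from line to line. These, and the constants implied by $\asymp$, depend only on $r$ and $n$ unless stated otherwise. All norms are Hodge norms, and on endomorphisms they are Hilbert--Schmidt norms.

\subsection{The curvature of the Griffiths bundle} In a local coordinate $z$, the flat connection reads $D+\vartheta\,dz+\vartheta^*d\bar z$. Here $D$ is unitary and preserves the Hodge decomposition, $\vartheta$ lowers the Hodge index $p$ by one, and $D_{\bar z}\vartheta=0$. By \cite{Gri,Pet84} we have:
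\begin{equation}\label{area}
\hs(\V)=\int_U\omega,\qquad\text{where }\omega:=\frac i{2\pi}\|\vartheta\|^2\,dz\wedge d\bar z.
\end{equation}

We put $dd^c:=\frac i{2\pi}\partial\bar\partial$ and, for a real function $f$:
$$\cL f:=f_{z\bar z}/\|\vartheta\|^2,\qquad|\nabla f|:=|f_z|/\|\vartheta\|.$$
Thus $dd^cf=(\cL f)\,\omega$ and $\cL(h\circ f)=h'(f)\cL f+h''(f)|\nabla f|^2$. At a zero of $\vartheta$, inequalities are read after clearing denominators. They will be trivial there, since $f_z$ and $f_{z\bar z}$ will vanish.

\subsection{Degenerations}\label{degen} Let $x\in\Delta$, let $q$ be a coordinate centered at $x$, and put $y:=\log|q|^{-2}$. Let $N$ be the logarithm of the local monodromy, and $W$ its weight filtration, centered at $0$. The following facts follow from the nilpotent orbit and $SL_2$-orbit theorems \cite{Sch}. They also apply to tensor constructions on $\V$.
\begin{enumerate}[(S1)]
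\item The Hodge filtration extends to the Deligne extension. Its limit $F_{\lim}$, together with the shifted filtration $W$, is a polarized mixed Hodge structure, on which $N$ has type $(-1,-1)$.
\item Holomorphic sections of the Deligne extension have norm $O(y^A)$ for some $A$. Fix a rational splitting of $W$. On an angular sector, $\|v\|^2$ is comparable to $\sum_jy^j|v^{(j)}|^2$, uniformly in the flat section $v$, where $v^{(j)}$ is its component of weight $j$. These constants depend on $x$.
\item Up to real automorphisms preserving $Q$ and $W$, the Hodge structure converges to a point of an $SL_2$-orbit as $q\to0$. Moreover $y\|N\|$ tends to a limit that depends only on the Jordan type of $N$. Hence $\|N\|\leq c/y$ near $x$.
\end{enumerate}

\subsection{The mass of a potential} Our potentials involve minima of smooth functions. An \emph{upper support} of a continuous function $\Phi$ at a point is a $C^2$ function that is $\geq\Phi$ nearby and equal to $\Phi$ at the point. We say that $\cL\Phi\leq b$ at the point if some upper support satisfies this inequality there.

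Suppose that $\cL\Phi\leq A-\cD$ everywhere, where $A\geq0$ is a constant and $\cD\geq0$ is lower semicontinuous. Then $dd^c\Phi\leq(A-\cD)\omega$ as currents. Indeed, approximate $\cD$ from below by smooth functions and subtract a local potential. This reduces us to the fact that a continuous function with $\cL\Phi\leq0$ is superharmonic, which is the maximum principle.

\begin{lemma}\label{mass}
Let $\Phi\geq0$ be continuous on $U$, with $\cL\Phi\leq A-\cD$ as above. Put $\nu_x(\Phi):=\liminf_{q\to0}\Phi/y$. Then $\Phi$ is integrable, and on $C$ we have:
$$dd^c\Phi\leq(A-\cD)\,\omega-\sum_{x\in\Delta}\nu_x(\Phi)\,\delta_x.$$
This assertion is local on $C$. It implies:
$$\sum_{x\in\Delta}\nu_x(\Phi)+\int_U\cD\,\omega\leq A\,\hs(\V).$$
\end{lemma}

\begin{proof}
Near $x$, the finite measure $\omega$, extended by zero, has a subharmonic potential $g$. The function $\Phi-Ag$ is superharmonic and bounded below on a punctured disc, so it extends superharmonically across $x$. As $g$ is bounded above, its Riesz mass at $x$ is at least $\nu_x(\Phi)$. This gives the first inequality, and the second follows by integration from \eqref{area}.
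\end{proof}

\section{The potentials attached to a flat section}\label{potential}

\subsection{The basic inequality} Let $\LL$ be a polarized variation of weight $m$, and $k\geq1$ an integer congruent to $m$ modulo $2$. Let $w$ be a non-zero flat section of $\LL$. For $j\in\Z$, denote by $w_j$ its component of Hodge type $(p,q)$ with $p-q=2j-k$. We put:
$$p_j:=\|w_j\|^2,\qquad\xi_j:=\langle\vartheta w_{j+1},w_j\rangle,\qquad e_j:=\|\vartheta w_{j+1}\|^2+\|\vartheta^*w_j\|^2.$$
Flatness means that $D_zw_j=-\vartheta w_{j+1}$ and $D_{\bar z}w_j=-\vartheta^*w_{j-1}$. Therefore:
\begin{equation}\label{derivs}
\partial_zp_j=-\xi_j-\xi_{j-1},\qquad\partial_{\bar z}\xi_j=-e_j.
\end{equation}
The two inequalities $|\xi_j|^2\leq p_j\|\vartheta w_{j+1}\|^2$ and $|\xi_j|^2\leq p_{j+1}\|\vartheta^*w_j\|^2$ give:
\begin{equation}\label{cs}
|\xi_j|^2\leq\frac{p_jp_{j+1}}{p_j+p_{j+1}}\,e_j.
\end{equation}
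Fractions with denominator $p_j+p_{j+1}=0$ are read as $0$.

Put $a_j:=\binom kj^{-1}$ for $0\leq j\leq k$, and $a_j:=0$ otherwise. Define:
$$G:=\sum_ja_jp_j,\qquad\phi_k(w):=G^{-1/k},\qquad R:=\sum_{j=0}^{k-1}\frac{(a_jp_j-a_{j+1}p_{j+1})^2}{(a_j+a_{j+1})(p_j+p_{j+1})}.$$

\begin{proposition}\label{basic}
Where $G\neq0$, the function $\phi=\phi_k(w)$ satisfies:
\begin{equation}\label{critical}
\phi_{z\bar z}\leq\frac{k+1}{k^2}\,\frac{\phi\,G_{z\bar z}}{G^2}\,\big(p_{-1}+p_{k+1}-R\big).
\end{equation}
If $p_{-1}=p_{k+1}=0$ and $0<\gamma<1$, we also have:
\begin{equation}\label{subcritical}
(\phi^\gamma)_{z\bar z}\leq-\frac{\gamma(1-\gamma)}{k(k+1)}\,\frac{\phi^\gamma\,G_{z\bar z}}G.
\end{equation}
\end{proposition}

As $G_{z\bar z}\geq0$ and $R\geq0$, Theorem \ref{super} is a special case of \eqref{critical}.

\begin{proof}
By \eqref{derivs}, $G_z=-\sum(a_j+a_{j+1})\xi_j$ and $G_{z\bar z}=\sum(a_j+a_{j+1})e_j$. From \eqref{cs} and the Cauchy--Schwarz inequality we get:
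$$|G_z|^2\leq G_{z\bar z}\sum_{j=-1}^k(a_j+a_{j+1})\frac{p_jp_{j+1}}{p_j+p_{j+1}}.$$
The terms $j=-1$ and $j=k$ are at most $p_{-1}$ and $p_{k+1}$. To the others we apply the identity:
$$(a+a')\frac{pp'}{p+p'}=\frac{a^2p+a'^2p'}{a+a'}-\frac{(ap-a'p')^2}{(a+a')(p+p')}.$$
For $0\leq j<k$ we have $a_j/(a_j+a_{j+1})=(k-j)/(k+1)$ and $a_{j+1}/(a_j+a_{j+1})=(j+1)/(k+1)$. So each $a_jp_j$ occurs with total coefficient $k/(k+1)$, and:
$$|G_z|^2\leq\Big(\frac k{k+1}G-R+p_{-1}+p_{k+1}\Big)G_{z\bar z}.$$
It remains to insert this in the formula
$$(\phi^\gamma)_{z\bar z}=\frac{\gamma\phi^\gamma}{kG^2}\Big(\big(1+\frac\gamma k\big)|G_z|^2-GG_{z\bar z}\Big),$$
for $\gamma=1$ and for $\gamma<1$.
\end{proof}

\subsection{Truncation} A flat section usually has components outside the range $0\leq j\leq k$. We deal with them by a second potential. Let $\LL$ be one of finitely many tensor constructions on $\V$, let $k$ be bounded in terms of $r$ and $n$, and let $w$ be real, so that $p_j=p_{k-j}$. Put:
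$$\ell=\ell_k(w):=-\log\Big(\sum_{j<0}p_j/\|w\|^2\Big)\in(0,+\infty].$$

The section $\sum_{j<0}w_j$ represents the image of $w$ modulo $F^{(m-k)/2}$. This image is a holomorphic section of a Hermitian bundle whose curvature is $O(\|\vartheta\|^2)$. Together with \eqref{derivs}, this shows that where $\ell$ is finite:
\begin{equation}\label{ell}
\cL\ell\leq c,\qquad|\nabla\ell|\leq c\,e^{\ell/2}.
\end{equation}
Where $\ell\geq2$ we have $G\asymp\|w\|^2$, so \eqref{derivs} and \eqref{critical} give:
\begin{equation}\label{phi}
|\nabla\phi_k|\leq c\,\phi_k,\qquad\cL\phi_k\leq c\,\phi_k\,e^{-\ell}.
\end{equation}

Fix a smooth convex function $\chi$ with $\chi(t)=0$ for $t\leq0$ and $\chi(t)=t-1$ for $t\geq2$.

\begin{lemma}\label{trunc}
Let $T\geq3$, and let $f$ be a positive continuous function on $\{\ell>T-1\}$. Assume that $f$ has at each point an upper support satisfying $|\nabla f|\leq cf$ and $\cL f\leq cfe^{-\ell/2}$. Then the function
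$$\Psi:=\chi\big(\min(f,\ell)-T\big),$$
extended by zero, is continuous and satisfies $\cL\Psi\leq c(T)$. This applies to $f=\phi_k(w)$.
\end{lemma}

\begin{proof}
Near a point where $\min(f,\ell)<T$, $\Psi$ vanishes. At a point where $T\leq f\leq\ell$, we bound $\Psi$ above by $\chi(f-T)$. There $\cL f\leq cfe^{-f/2}$ is bounded above, and $|\nabla f|$ is bounded wherever $\chi''(f-T)\neq0$. At a point where $T\leq\ell<f$, we use $\chi(\ell-T)$ and \eqref{ell} in the same way.
\end{proof}

\begin{lemma}\label{cusp}
Let $x\in\Delta$. If $Nw=0$ and $w\in F_{\lim}^{(m-k)/2}$, then $\ell_k(w)\geq(1-o(1))\,y$ near $x$.
\end{lemma}

\begin{proof}
The section $w$ belongs to the Deligne extension, and its image modulo $F^{(m-k)/2}$ vanishes at $x$. By (S2), this image has norm $O(|q|y^A)$, while $\|w\|$ is bounded below by a power of $1/y$.
\end{proof}

\section{Monodromy groups of $\Q$-rank one}\label{rankone}

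In this section we prove Theorem \ref{main} (b).

\subsection{Reduction to a simple group} After a covering of bounded degree, the monodromy preserves each $\Q$-simple ideal $\mathfrak g_i$ of $\mathrm{Lie}\,\G$. The generic Mumford--Tate group is connected and normalizes $\G$ \cite{And}. Hence $\mathfrak g_i\cap\End V_\Z$ underlies a polarized subvariation of $\End\V$.

After a Tate twist, this subvariation has weight $2n$ and rank at most $r^2$. By \eqref{area}, its height is at most $c\,\hs(\V)$. Each $N$ lies in $\mathrm{Lie}\,\G$, and so acts non-trivially on some $\mathfrak g_i$. We may therefore assume that $\G$ itself has $\Q$-rank at most one. If this rank is $0$, then $\mathrm{Lie}\,\G$ has no non-zero rational nilpotent element and $\Delta$ is empty. So we assume that it is $1$.

\subsection{The tensors attached to parabolic subgroups} The proper $\Q$-parabolic subgroups of $\G$ are conjugate under $\G(\Q)$. Any two distinct ones are opposite, and contain a common maximal $\Q$-split torus \cite[\S\S20--21]{Bor}.

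Let $P$ be such a subgroup. Choose a $\Q$-cocharacter for which $\mathrm{Lie}\,P$ is the sum of the non-positive weight spaces, and let $E_P\subset V_\Q$ be its lowest weight space. As the $\Q$-rank is one, $E_P$ depends only on $P$. Its dimension $d$ does not depend on $P$.

Let $\alpha$ generate $\bigwedge^dE_P$. We denote by $\pm w_P$ the primitive element of $\End(\bigwedge^dV_\Z)$ that is proportional to $Q(\alpha,\cdot)\,\alpha$. The monodromy permutes the $\pm w_P$.

If $P'\neq P$, then $E_P$ and $E_{P'}$ are the lowest and highest weight spaces of one cocharacter, so $Q$ pairs them perfectly. Thus $\tr(w_Pw_{P'})$ is a non-zero integer, and at every point:
\begin{equation}\label{repel}
\|w_P\|\,\|w_{P'}\|\geq1.
\end{equation}

\subsection{The potential} Define:
$$\Phi:=\sum_{a=1}^n\sum_P\chi\big(\min(\phi_{2ad}(w_P),\ell_{2ad}(w_P))-5\big).$$
Suppose that one of these minima is at least $5$ at some point, and put $k=2ad$. Then $(1-2e^{-5})\|w_P\|^2\leq2^kG\leq(2/5)^k$, so $\|w_P\|<1$. By \eqref{repel}, only one $P$ can do so at a given point. As the $w_P$ are distinct lattice vectors, the sum is locally finite, and the terms of all other $P$ vanish nearby. Hence $\Phi$ is a continuous function on $U$, and $\cL\Phi\leq c$ by Lemma \ref{trunc}.

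Let $x\in\Delta$, and let $a\leq n$ be maximal with $N^a\neq0$. The Jacobson--Morozov theorem over $\Q$ provides a cocharacter of $\G$ that splits $W$. Its parabolic subgroup $P$ satisfies $E_P=\operatorname{im}N^a$ and $E_P^\perp=\ker N^a$. The endomorphism $N^a=(e^N-1)^a$ is integral, so $\bigwedge^d(N^a)$ is a non-zero \emph{integer} multiple of $w_P$. By (S3):
$$\|w_P\|\leq\|N\|^{ad}\leq(c/y)^{ad},$$
and therefore $\phi_{2ad}(w_P)\geq\epsilon y$ near $x$. Moreover $w_P$ commutes with $N$, and lies in $F_{\lim}^{-ad}$ by (S1). Lemma \ref{cusp} then yields $\nu_x(\Phi)\geq\epsilon$.

Lemma \ref{mass} now gives $\epsilon|\Delta|\leq c\,\hs(\V)$. \qed

\section{The geometry of variations of type $(1,1,1,1)$}\label{geometry}

From now on $\V$ is as in Theorem \ref{main} (a), and constants are absolute. The group $\G$ may have $\Q$-rank two. Then \eqref{repel} has no analogue, and arbitrarily many vanishing cycles may be short at the same point.

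\subsection{Lines and planes} A \emph{line} is a primitive vector of $V_\Z$, taken up to sign. A \emph{plane} is a saturated Lagrangian sublattice $B$, and $\beta$ denotes a generator of $\bigwedge^2B$. It lies in the primitive part of $\bigwedge^2\V$, whose five Hodge numbers equal $1$.

We write $v_0,\dots,v_3$ and $\beta_0,\dots,\beta_4$ for Hodge components, with $v_j\in V_j:=V^{j,3-j}$. For a line $u$ and a plane $B$ we put:
\begin{align*}
\rho(u)&:=\|u_1\|^2/\|u\|^2,&X(u)&:=\phi_3(u)\asymp\|u\|^{-2/3},\\
\varpi(B)&:=\|\beta_0\|^2/\|\beta_1\|^2,&Y(B)&:=\phi_4(\beta)\asymp\|\beta\|^{-1/2}.
\end{align*}

\begin{lemma}\label{linear}
Let $B$ be a plane.
\begin{enumerate}[(i)]
\item We have $\|\beta_1\|^2=\|\beta\|^2/4$ and $\|\beta_2\|^2=(1-\varpi)\|\beta\|^2/2$.
\item For every unit vector $v\in B_\R$, we have $1-\varpi\leq c\min(\|v_0\|^2,\|v_1\|^2)$.
\item The $\R$-linear map $v\mapsto v_0$ from $B_\R$ to $V_0$ has norm at least $\epsilon$. There is $\varpi_0>0$ such that $\|v_0\|\asymp\|v\|$ on $B_\R$ when $\varpi\leq\varpi_0$.
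\end{enumerate}
\end{lemma}

\begin{proof}
The relation $\beta\wedge\beta=0$ reads $2\|\beta_0\|^2-2\|\beta_1\|^2+\|\beta_2\|^2=0$. This gives (i).

Complete $v$ to an orthonormal basis $(u,v)$ of $B_\R$, and rescale $\beta$ to $u\wedge v$. Since $Q(u,v)=0$, the components of $\beta_2$ in $V_0\wedge V_3$ and in $V_1\wedge V_2$ have the same norm. The first is $O(\|v_0\|)$ and the second is $O(\|v_1\|)$. This gives (ii).

The first part of (iii) follows from (i) and $\beta_1=u_0\wedge v_2-v_0\wedge u_2$. If $\varpi=0$, then $B_\C$ contains a non-zero vector $b=b_2+b_3$, and $Q(b,\bar b)=0$ forces $\|b_2\|=\|b_3\|$. As $b$ and $\bar b$ span $B_\C$, we get $\|v_0\|=\|v\|/2$ on $B_\R$. We conclude by compactness of the real Lagrangian Grassmannian, all Hodge structures of our type being conjugate under $\mathrm{Sp}_4(\R)$.
\end{proof}

\subsection{Short vectors} For a line $u$ in a plane $B$ we put:
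\begin{gather*}
s(u):=\|u\|^{-2},\qquad t(u,B):=\|u\|^2/\|\beta\|^2,\\
t(B):=\min_{u\in B}t(u,B),\qquad\kappa(u):=\min_{B\ni u}\frac{s(u)}{t(u,B)}.
\end{gather*}
Locally these minima involve finitely many terms. Every line $v\neq u$ in $B$ satisfies $\|v\|^2\geq1/t(u,B)$. The minimum $t(B)$ is attained at a shortest line $u$ of $B$, and $B$ then has a basis $(u,v)$ with $\|u\|^2\leq\|v\|^2\leq4/(3t(B))$. We call $B$ \emph{short} if $t(B)\geq2$.

\begin{lemma}\label{short}
\begin{enumerate}[(i)]
\item There is at most one short plane $B$, and it contains all lines of norm at most $1$. If $u$ is a shortest line of $B$, then $t(B)\leq\frac43s(u)$ and $\kappa(u)=s(u)/t(B)$.
\item Let $u$ be a shortest line of $V_\Z$, and $v\neq u$ a line with $\|v\|^2\leq1/2$. Then the short plane exists, and $t(B)\geq\|v\|^{-2}$.
\item If $\kappa(u)\geq2$, then $u$ is the unique shortest line of $V_\Z$.
\end{enumerate}
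\end{lemma}

\begin{proof}
Since $|Q(v,v')|\leq\|v\|\|v'\|$, two lines whose norms have product less than $1$ are orthogonal. This gives (ii). It also gives the first sentence of (i), because a short plane has a basis of vectors of norm less than $1$.

The planes containing $u$ correspond to the primitive vectors of the lattice $u^\perp/u$. This lattice has covolume $1$, by unimodularity, and the squared norm of the vector attached to $B$ is $1/t(u,B)$. Hence $t(u,B)\,t(u,B')\leq1$ for $B\neq B'$, which completes (i). Moreover some $B\ni u$ has $t(u,B)\geq\sqrt3/2$.

So $\kappa(u)\geq2$ implies $\|u\|<1$. Another line of norm at most $\|u\|$ would then lie with $u$ in a plane such that $\|\beta\|\leq\|u\|^2$. This would force $\kappa(u)\leq1$, and (iii) follows.
\end{proof}

\subsection{The three types of degenerations}\label{types} Each $x\in\Delta$ is of one of the following types \cite{GGK}. In each case the stated bounds hold near $x$. The integrality of the coefficients comes from the unimodularity of $Q$.

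\smallskip\noindent\emph{Maximal unipotent points.} Here $N^3\neq0$. The space $W_{-3}$ is spanned by a line $u$, and $W_{-1}$ by a plane $B$. As $N^3$ is a non-zero integer multiple of $Q(u,\cdot)u$, (S3) gives $\|u\|^2\leq\|N\|^3$, so $X(u)\geq\epsilon y$. By (S2), $B$ is short and $\kappa(u)\to\infty$. Finally $\varpi(B)\to1/4$ by (S3). Indeed, on the $SL_2$-orbit $\beta$ is the fourth power of a real vector of the standard representation, so $\|\beta_j\|^2$ is proportional to $\binom4j$.

\smallskip\noindent\emph{K-points.} Here $N^2=0$, and $W_{-1}$ is spanned by a plane $B$, of limit Hodge type $(2,0)+(0,2)$. Hence $\beta\in F_{\lim}^2$. By Lemma \ref{cusp}:
$$\ell_2(\beta)=\log(4/\varpi)\geq(1-o(1))y.$$
By (S1), $N$ is a definite integral symmetric tensor in $B\otimes B$. In any basis $(u,v)$ of $B$, its coefficient on $v\otimes v$ is thus a non-zero integer. Projecting orthogonally to $u$, we find $\|N\|\geq1/t(u,B)$. Therefore $t(B)\geq\epsilon y$.

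\smallskip\noindent\emph{Conifold points.} Here $N$ is a non-zero integer multiple of $Q(v_x,\cdot)v_x$, for a line $v_x\in F^1_{\lim}$. Hence $\phi_1(v_x)\geq\|v_x\|^{-2}\geq\epsilon y$ and $\ell_1(v_x)\geq(1-o(1))y$. By (S2), the norms of all other lines are bounded below by a constant depending on $x$.

\subsection{The main estimate} The next proposition counts the maximal unipotent points. It also yields an integral bound that will be needed for the conifold points.

\begin{proposition}\label{ambient}
There is a constant $K_1\geq1$ with the following property. Let $\cR\subset U$ be the open set where the short plane $B$ exists and satisfies
$$t(B)>3,\qquad\varpi(B)>1/2,\qquad t(B)>K_1Y(B).$$
Then there is a continuous function $\Phi\geq0$ on $U$ such that:
$$\cL\Phi\leq c-\epsilon\,Y(B)\,\one_\cR,$$
and such that $\Phi\geq X(u)$ whenever $\kappa(u)\geq3$.
\end{proposition}

\section{Completing the proof of Theorem \ref{main}}\label{count}

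We count the three types of points in turn. We abbreviate $h:=\hs(\V)$.

\subsection{Maximal unipotent points} By \ref{types}, the function $\Phi$ of Proposition \ref{ambient} satisfies $\nu_x(\Phi)\geq\epsilon$ at these points. Lemma \ref{mass} shows that there are at most $ch$ of them, and that:
\begin{equation}\label{dissip}
\int_\cR Y\,\omega\leq c\,h.
\end{equation}

\subsection{K-points} Let $B$ be a plane, and consider the region where $\varpi(B)\leq\varpi_0$. For a basis $(u,v)$ of $B$, the ratio $\zeta:=v_0/u_0$ is holomorphic, since $u_0$ and $v_0$ represent the images of $u$ and $v$ modulo $F^1$. The function $|\operatorname{Im}\zeta|$ depends only on $u$ and $B$. By Lemma \ref{linear} (iii):
$$|\operatorname{Im}\zeta|\asymp\|\beta\|/\|u\|^2.$$
The equations $D_zu_0=-\vartheta u_1$ and $D_zv_0=-\vartheta v_1$ give:
$$|\zeta_z|\leq\|\vartheta\|\,\|\beta_0\|/\|u_0\|^2\leq c\,\|\vartheta\|\sqrt\varpi\;|\operatorname{Im}\zeta|.$$

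As $\operatorname{Im}\zeta$ is harmonic, this bound and \eqref{phi} show that $f_u:=\phi_2(\beta)/|\operatorname{Im}\zeta|$ satisfies $|\nabla f_u|\leq cf_u$ and $\cL f_u\leq cf_u\sqrt\varpi$, once $\ell_2(\beta)\geq2$. Moreover $f_u\asymp t(u,B)$. So $f_B:=\min_{u\in B}f_u$ is comparable to $t(B)$, and satisfies the hypotheses of Lemma \ref{trunc} with $\ell=\ell_2(\beta)$ and $T$ large.

For a large constant $T$, consider:
$$\Phi':=\sum_B\chi\big(\min(f_B,\ell_2(\beta))-T\big).$$
Near each point only the short plane can contribute, so $\cL\Phi'\leq c$. By \ref{types}, $\nu_x(\Phi')\geq\epsilon$ at each K-point. Lemma \ref{mass} bounds their number by $ch$.

\subsection{Conifold points} For a line $v$, we have $\phi_1(v)=(\|v_1\|^2+\|v_2\|^2)^{-1}$ and $\ell_1(v)=-\log(\|v_0\|^2/\|v\|^2)$. We put:
$$\mu_v:=\min(\phi_1(v),\ell_1(v)),\qquad\Psi_v:=\chi(\mu_v-T),$$
where $T$ is a large constant. We call $v$ \emph{active} at a point if $\mu_v\geq T$ there. Lemma \ref{trunc} gives:
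\begin{equation}\label{active}
dd^c\Psi_v\leq c\,\one_{\{\mu_v\geq T\}}\,\omega.
\end{equation}
Where $\mu_v>T-1$, we have $\|v\|^{-2}\leq\phi_1(v)\leq2\|v\|^{-2}$, and so $\|v\|^2\leq2/(T-1)$. If $v$ is active and the short plane exists, Lemma \ref{linear} (ii) shows that:
\begin{equation}\label{half}
\varpi(B)>1/2.
\end{equation}

There may be too many active lines for us to sum \eqref{active}. We therefore discard those that are not short enough compared with $B$.

\subsubsection{The weights} Fix a smooth non-decreasing function $\psi$, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Put $K_2:=2K_1$. On the open set $\{\mu_v>T-1\}$ define:
$$\psi_v:=\psi\Big(\frac{\phi_1(v)}{K_2Y(B)}\Big)\ \text{ if the short plane $B$ exists},\qquad\psi_v:=1\ \text{ otherwise}.$$

Suppose that $v$ is a shortest line of $V_\Z$ at some point. By Lemma \ref{short} (i), nearby we have $Y(B)\leq c/\|v\|$ whenever $B$ exists. So $\psi_v=1$ near this point, if $T$ is large enough. If $v$ is not a shortest line, then $t(B)>3$ by Lemma \ref{short} (ii), and $B$ stays short nearby. In both cases $\psi_v$ is smooth, and $|\cL\psi_v|\leq c$ by \eqref{derivs}.

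\begin{lemma}\label{farey}
At every point of $U$ we have:
$$\sum_{v\ \mathrm{active}}\big(\psi_v+\Psi_v\,|\cL\psi_v|\big)\leq c\,\big(1+Y\one_\cR\big).$$
\end{lemma}

\begin{proof}
At most three active lines are shortest, and each contributes $1$. Any other line that contributes lies in the short plane $B$ and satisfies $\phi_1(v)\geq2K_2Y$. Hence:
$$t(B)\geq\|v\|^{-2}\geq K_2Y.$$
By \eqref{half}, the point then belongs to $\cR$. Note also that $Y\geq\epsilon$ there.

Two such lines $v\neq v'$ make an angle whose sine is at least $\|\beta\|/(\|v\|\|v'\|)\geq\|\beta\|Y\geq\epsilon/Y$. So there are at most $cY$ of them.

By Lemma \ref{linear} (iii), there is a direction $e$ in $B_\R$ such that $\|v_0\|\geq\epsilon\|v\|\sin\angle(v,e)$ for all $v\in B_\R$. Order our lines by increasing angle with $e$. For $i\geq3$, the $i$-th one makes an angle at least $\epsilon i/Y$, so that:
$$\Psi_v\leq\ell_1(v)\leq2\log(cY/i).$$
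The sum of these bounds is $O(Y)$. For the first two lines, we use that $\cL\psi_v\neq0$ implies $\Psi_v\leq\phi_1(v)\leq3K_2Y$.
\end{proof}

\subsubsection{Green's formula} Consider the current:
$$\alpha:=\sum_v\big(\psi_v\,d^c\Psi_v-\Psi_v\,d^c\psi_v\big).$$
The sum is locally finite and invariant under monodromy, so $\alpha$ is defined on $U$. By \eqref{active} and Lemma \ref{farey}:
$$d\alpha=\sum_v\big(\psi_v\,dd^c\Psi_v-\Psi_v\,dd^c\psi_v\big)\leq c\,(1+Y\one_\cR)\,\omega.$$

Near a maximal unipotent point or a K-point, the short plane exists and $\varpi$ tends to $1/4$ or to $0$. By \eqref{half} no line is active, and $\alpha=0$.

Near a conifold point $x$, the line $v_x$ is the shortest, so $\psi_{v_x}=1$. If another line $v$ is active, then the short plane exists and $Y\geq\epsilon\,s(v_x)^{1/4}$. This lower bound tends to infinity at $x$, while $\phi_1(v)$ stays bounded. So $\psi_v$ vanishes, and $\alpha=d^c\Psi_{v_x}$ near $x$. By \ref{types}, $\nu_x(\Psi_{v_x})\geq\epsilon$.

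The local form of Lemma \ref{mass} now shows that $\alpha$ extends to a current on $C$ such that:
$$d\alpha\leq c\,(1+Y\one_\cR)\,\omega-\epsilon\sum_{x\ \mathrm{conifold}}\delta_x.$$
Since $\int_Cd\alpha=0$, \eqref{area} and \eqref{dissip} bound the number of conifold points by $ch$. This proves Theorem \ref{main} (a), given Proposition \ref{ambient}. \qed

\section{Proof of Proposition \ref{ambient}}\label{last}

We shall add up the potentials $X(u)$ and $Y(B)$, cut off to the regions where $u$ and $B$ are canonical. The error made by each cut-off is absorbed by the strict superharmonicity of the other potential. This fails only when $u$ is close to $V_0\oplus V_3$. There we replace $Y$ by a third function, which measures the depth of the quotient $u^\perp/u$.

\subsection{Strict superharmonicity} Let $\mathsf a$ and $\mathsf b$ be the norms of $\vartheta/\|\vartheta\|$ on $V_1$ and on $V_2$, so that $2\mathsf a^2+\mathsf b^2=1$. For a line $u$ put:
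$$\tau(u):=\mathsf a^2+\rho(u)\,\mathsf b^2.$$
In the notation of Section \ref{potential}, we have $e_0=e_2=\mathsf a^2\|\vartheta\|^2\|u\|^2/2$ and $e_1=2\rho\,\mathsf b^2\|\vartheta\|^2\|u\|^2$. Hence $\cL G/G\asymp\tau(u)$. Moreover $R\geq\epsilon G$ when $\rho\leq1/4$.

For $\beta$, we have $e_0=\mathsf b^2\|\vartheta\|^2(p_0+p_1)$ and $e_1=2\mathsf a^2\|\vartheta\|^2(p_1+p_2)$. Hence $\cL G/G\asymp1$, by Lemma \ref{linear} (i). Moreover $R\geq\epsilon G$ when $\varpi\geq1/2$.

Put $H(x):=x+x^{3/4}$. Proposition \ref{basic} gives:
\begin{align}
\cL H(X)&\leq-\epsilon\,\tau(u)\big(X^{3/4}+X\,\one_{\{\rho\leq1/4\}}\big),\label{HX}\\
\cL H(Y)&\leq-\epsilon\big(Y^{3/4}+Y\,\one_{\{\varpi\geq1/2\}}\big).\label{HY}
\end{align}
For $u\in B$, write $s=s(u)$ and $t=t(u,B)$. Then $X\asymp s^{1/3}$ and $Y\asymp(st)^{1/4}\asymp X^{3/4}t^{1/4}$. By \eqref{derivs}, $|\nabla f|$ and $|\cL f|$ are bounded when $f$ is one of $\log s$, $\log t$, $\log X$, $\log Y$ and $\rho$.

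\subsection{The depth of the quotient} By Lemma \ref{linear} (ii), $1-\varpi\leq c\rho(u)$ for $u\in B$. Fix $\rho_0\in(0,1/4]$ such that $\rho\leq\rho_0$ implies $\varpi\geq1/2$. Where $\rho\leq\rho_0$, define:
$$Z:=K\,\|u_0\|^2/\|\beta_0\|^2.$$
It is comparable to $Kt$. We fix the constant $K$ so large that:
\begin{equation}\label{K}
t\geq1\ \text{ and }\ Z\leq Y\quad\Longrightarrow\quad s\geq4t.
\end{equation}

Since the Hodge numbers are $1$, \eqref{derivs} gives:
\begin{align*}
\cL\log\|u_0\|^2&=\mathsf a^2,&\big|\nabla\log\|u_0\|^2\big|^2&=\mathsf a^2\|u_1\|^2/\|u_0\|^2\leq c\rho\,\mathsf a^2,\\
\cL\log\|\beta_0\|^2&=\mathsf b^2,&\big|\nabla\log\|\beta_0\|^2\big|^2&=\mathsf b^2/\varpi\leq(1+c\rho)\,\mathsf b^2.
\end{align*}
So $|\nabla\log Z|$ and $|\cL\log Z|$ are bounded. In $\cL Z/Z=\cL\log Z+|\nabla\log Z|^2$, the leading terms in $\mathsf b^2$ cancel, and we obtain:
\begin{equation}\label{Z}
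\cL Z\leq c\,Z\,\tau(u).
\end{equation}

Let $\varsigma:[0,1/2]\to[0,1]$ be smooth, equal to $1$ on $[0,\rho_0/2]$ and to $0$ on $[\rho_0,1/2]$. For a plane $B$ with $t(B)>1$, choose a shortest line $u$ of $B$ and put:
$$\widetilde Y(B):=\varsigma(\rho(u))\min(Y,Z)+\big(1-\varsigma(\rho(u))\big)Y\leq Y.$$
Where $s>t$, the line $u$ is unique. Where $s<4t$, we have $\widetilde Y=Y$ by \eqref{K}. So $\widetilde Y$ is well defined and continuous.

We choose $K_1\geq1$ such that $t>K_1Y$ and $\rho\leq\rho_0$ imply $Z>Y$. Then $\widetilde Y=Y$ on $\cR$.

\subsection{The function $\Phi$} With $\psi$ as in Section \ref{count}, and a constant $M\geq1$ to be chosen, we put $\Phi:=M\Phi_1+\Phi_2$, where:
$$\Phi_1:=\sum_u\psi(\kappa(u))\,H(X(u)),\qquad\Phi_2:=\sum_B\psi(t(B))\,H(\widetilde Y(B)).$$
By Lemma \ref{short}, each sum has at most one non-zero term near any point. Clearly $\Phi\geq X(u)$ if $\kappa(u)\geq3$.

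As $\psi$ is non-decreasing, we obtain upper supports by replacing $\kappa(u)$ and $t(B)$ with terms that realize these minima. Thus $\cL\Phi_1$ satisfies the bound \eqref{HX} where $\kappa(u)\geq3$. Where $2\leq\kappa(u)<3$ we have $\cL\Phi_1\leq cH(X)$, and $\Phi_1$ vanishes near all other points.

We now bound $\cL\Phi$ at a given point. We write $c_M$ for constants that depend on $M$; the constants $c$ and $\epsilon$ do not.

If there is no short plane, then $\Phi_2$ vanishes nearby, and $2\leq\kappa(u)<3$ forces $s(u)<6$. So $\cL\Phi\leq c_M$.

Otherwise, let $B$ be the short plane and $u$ a shortest line of $B$. Then $t=t(B)\geq2$, $\kappa(u)=s/t$, and $X,Y,\widetilde Y\geq\epsilon$. There are four cases.

\smallskip\noindent\emph{Case 1: $\widetilde Y=Y$ and $t\geq3$.} Then $H(Y)$ is an upper support of $\Phi_2$, and \eqref{HY} applies. We have $\cL\Phi_1\leq0$ unless $2\leq s/t<3$, in which case $H(X)\leq cY^{2/3}$. Therefore:
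$$\cL\Phi\leq cMY^{2/3}-\epsilon Y^{3/4}-\epsilon Y\one_{\{\varpi\geq1/2\}}\leq c_M-\epsilon Y\one_{\{\varpi\geq1/2\}}.$$
This case contains all points of $\cR$. In the other three it suffices to show that $\cL\Phi\leq c_M$.

\smallskip\noindent\emph{Case 2: $\widetilde Y=Y$ and $t<3$.} The upper support $\psi(t)H(Y)$ gives $\cL\Phi_2\leq cY\leq cX^{3/4}$. If $s$ is less than a suitable constant, there is nothing more to prove. Otherwise $\kappa(u)\geq3$, and $\rho\leq\rho_0$ would imply $Z<Y$. As $\widetilde Y=Y$, we must have $\rho\geq\rho_0/2$, and so $\tau(u)\geq\epsilon$. By \eqref{HX}, $\cL\Phi\leq(c-\epsilon M)X^{3/4}$.

\smallskip In the two remaining cases $\widetilde Y<Y$, so that $\rho<\rho_0$ and $Z<Y$. It follows that $t\leq cX$, and hence $Z<Y\leq cX$. By \eqref{K} we have $\kappa(u)\geq4$, so \eqref{HX} gives $\cL\Phi_1\leq-\epsilon\,\tau(u)X$. Near the point, $\widetilde Y$ is the smooth function $\varsigma Z+(1-\varsigma)Y$. Note also that $H$ is concave, and that $H'(\widetilde Y)\leq c$.

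\smallskip\noindent\emph{Case 3: $\widetilde Y<Y$ and $\rho\geq\rho_0/2$.} Here $|\nabla\widetilde Y|+|\cL\widetilde Y|\leq cY$, so $\cL\Phi_2\leq cX$. Since $\tau(u)\geq\epsilon$, we get $\cL\Phi\leq(c-\epsilon M)X$.

\smallskip\noindent\emph{Case 4: $\widetilde Y<Y$ and $\rho<\rho_0/2$.} Here $\widetilde Y=Z$ near the point. The derivatives of $\psi(t)$ contribute only if $t\leq3$, and then $Z$ is bounded. By \eqref{Z}, $\cL\Phi_2\leq c+c\,\tau(u)X$. Hence $\cL\Phi\leq c+(c-\epsilon M)\,\tau(u)X$.

\smallskip Choosing $M$ large enough settles Cases 2, 3 and 4, and completes the proof of Proposition \ref{ambient}. \qed

\end{document}
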